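\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vq}{\vc{q}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\hvr}{\hat\vr}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}_0}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}[1]{\overline{#1}}
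\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\bfphi}{\boldsymbol{\varphi}}

\begin{document}

\title{Stationary flow of a viscous heat conducting gas past a body:\\
Arbitrary Mach and Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth body of arbitrary shape is placed in a uniform stream of a viscous, compressible and heat conducting gas that fills the rest of $\R^3$. We prove that there is a stationary weak solution, with no smallness condition on the velocity of the stream or on the temperature of the body. In particular, the stream may be supersonic. The pressure is that of an ideal gas with a correction at high densities. The correction is either of hard--sphere type, in which case the viscosities may be constant, or a sufficiently high power of the density, in which case the shear viscosity must grow with the temperature.
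\end{abstract}

\tableofcontents

\section{Introduction}
\label{i}

A body held in a uniform stream is the basic configuration of aerodynamics. We represent the body by the closure $\mathcal{O}$ of a non--empty bounded open subset of $\R^3$ with boundary of class $C^\infty$. It may have several components. The gas fills the set
\[
\Omega = \R^3 \setminus \mathcal{O},
\]
which we assume to be connected. The velocity $\vu$ and the absolute temperature $\vt$ are given on the surface of the body,
\begin{equation} \label{i1}
\vu|_{\partial\Omega} = \vu_B, \quad \vu_B \cdot \vc{n} = 0, \qquad \vt|_{\partial\Omega} = \vt_B .
\end{equation}
A body at rest corresponds to $\vu_B = 0$, and a spinning sphere is an example with $\vu_B \ne 0$. Far from the body, the density $\vr$, the velocity and the temperature approach given constants,
\begin{equation} \label{i2}
\vr \to \vr_\infty, \quad \vu \to \vu_\infty, \quad \vt \to \vt_\infty \quad \mbox{as } |x| \to \infty .
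\end{equation}

\subsection{Field equations}

A stationary flow solves the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\Div (\vr \vu) &= 0, \label{i3} \\
\Div (\vr \vu \otimes \vu) + \nabla p(\vr,\vt) &= \Div \bS, \label{i4} \\
\Div \Big[ \Big( \frac12 \vr |\vu|^2 + \vr e(\vr,\vt) + p(\vr,\vt) \Big) \vu - \bS \vu + \vq \Big] &= 0. \label{i5}
\end{align}
The viscous stress and the heat flux are
\begin{equation} \label{i6}
\begin{split}
\bS = \bS(\vt, \nabla \vu) &= \mu(\vt) \bD \vu + \eta(\vt) \Div \vu \, \mathbb{I}, \qquad
\bD \vu = \nabla \vu + \nabla^t \vu - \frac23 \Div \vu \, \mathbb{I}, \\
\vq &= - \kappa(\vt) \nabla \vt .
\end{split}
\end{equation}
The corresponding entropy production rate is
\begin{equation} \label{i7}
\sigma = \frac{1}{\vt} \, \bS : \nabla \vu + \kappa(\vt) |\nabla \log \vt|^2 .
\end{equation}

\subsection{Stationary solutions}

For an incompressible fluid, Leray \cite{Ler} proved in 1933 that a stationary flow past a three--dimensional body exists at every Reynolds number, see also Galdi \cite{Gal}. We prove a counterpart of this theorem for the NSF system.

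Regular stationary compressible flows in exterior domains have been constructed close to a state of rest, by Matsumura and Nishida \cite{MaNi} and by Novotn\'y and Padula \cite{NoPa1}, \cite{NoPa2}. The last paper admits a small $\vu_\infty \neq 0$. Hashimoto and Matsumura \cite{HaMa} obtained small radially symmetric flows of a heat conducting gas. Weak solutions of the barotropic system in exterior domains, with large external forces, are studied by Lions \cite[Chapter 6]{Lio} and by Novotn\'y and Stra\v skraba \cite[Chapter 4]{NoSt}. We are not aware of an existence theorem, barotropic or not, in which the velocity of the stream relative to the body is arbitrary. Nor do we know of a large data result for the stationary NSF system in an exterior domain.

More is known in bounded domains. For walls at rest and a pressure of the type $\vr\vt + \vr^\gamma$, we refer to Novotn\'y and Pokorn\'y \cite{NoPo} and to the survey \cite{MPZ}. Large boundary velocities have been handled by means of a hard--sphere pressure. This was done by Feireisl and Novotn\'y \cite{FeNo18} for barotropic inflow and outflow (see \cite{MNPTW} for a recent development), and by Ciuperca et al.\ \cite{CFJP} and Guo and Pokorn\'y \cite{GuPo} for the NSF system with impermeable walls. For the boundary conditions \eqref{i1}, the result of \cite{GuPo} requires a small gradient of the boundary velocity, a viscosity that grows linearly in $\vt$, and an entropy that stays bounded as $\vt \to 0$.

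Our starting point is the argument used by Feireisl and Kwon \cite{FeKw} to construct time periodic Taylor--Couette flows. They work with the ballistic energy balance of Chaudhuri and Feireisl \cite{ChFe}. Since a hard--sphere pressure keeps the density bounded, the convective term in this balance can be absorbed by means of the Leray--Hopf extension \cite{Hop} and Hardy's inequality. The argument takes place in a thin layer around the wall, which makes it suitable for an exterior domain. We combine it with the following ingredients.

\begin{itemize}
\item The entropy production controls the viscous dissipation only with the weight $1/\vt$, while Hardy's inequality needs it without weight. We remove the weight near the body by testing the heat equation with a compactly supported \emph{subharmonic} function. This is what allows constant viscosities.

\item If the viscosity grows with the temperature, then a large dissipation makes the gas around the body more viscous. This gains a power in the estimate of the convective term, so that the density need not be bounded.

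\item There is no total mass to fix the level of the pressure. We estimate the pressure in $L^{3/2} + L^6$ up to a constant, in a way that does not distinguish subsonic from supersonic streams. The constant is identified by coupling the artificial diffusion to the size of the approximating domains.

\item Oscillations of the density could be carried in from infinity, and the available decay does not show that their flux vanishes. We exclude them by using their damping along the stream.
\end{itemize}

Section \ref{m} contains the hypotheses and the statement of the theorem. Approximate solutions in large balls are estimated and constructed in Section \ref{A}, and Section \ref{e} deals with their limit. We close with some comments in Section \ref{CR}.

\section{Hypotheses and main result}
\label{m}

\subsection{Hypotheses}

The density ranges in an interval $[0, \Ov{\vr})$, where $0 < \Ov{\vr} \leq \infty$. The pressure, the internal energy and the entropy are
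\begin{equation} \label{m1}
p = \vr \vt + p_c(\vr), \qquad e = c_v \vt + \int_0^\vr \frac{p_c(y)}{y^2} \D y, \qquad s = c_v \log \vt - \log \vr ,
\end{equation}
where $c_v > 0$ and
\begin{equation} \label{m2}
p_c \in C^2[0,\Ov{\vr}), \quad p_c(0) = p_c'(0) = 0, \quad p_c' \geq 0, \quad \lim_{\vr \to \Ov{\vr}} p_c(\vr) = \infty .
\end{equation}
These functions satisfy Gibbs' relation. We set $\vr s = 0$ for $\vr = 0$, and $p_\infty = p(\vr_\infty, \vt_\infty)$. The transport coefficients belong to $C^1[0,\infty)$ and satisfy
\begin{equation} \label{m3}
\begin{split}
0 < \underline{\mu} \leq \mu(\vt) \leq \Ov{\mu} (1 + \vt), &\qquad 0 \leq \eta(\vt) \leq \Ov{\eta} (1 + \vt), \\
0 < \underline{\kappa} (1 + \vt^\beta) \leq \kappa(\vt) \leq \Ov{\kappa} (1 + \vt^\beta), &\qquad \beta > 1 .
\end{split}
\end{equation}
We assume in addition one of the following two conditions.

\begin{description}
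\item[(H) Hard--sphere pressure.] $\Ov{\vr} < \infty$.

\item[(P) Power law pressure.] $\Ov{\vr} = \infty$, $\liminf_{\vr \to \infty} \vr^{-\gamma} p_c(\vr) > 0$, and $\mu(\vt) \geq \underline{\mu} (1 + \vt)^\alpha$, where
\begin{equation} \label{m4}
0 < \alpha \leq 1, \qquad \beta \geq 2, \qquad \gamma > 3 + \frac{8(\beta + 1)}{\alpha} .
\end{equation}
\end{description}

In case (H), the singularity of $p_c$ may be arbitrarily weak. In both cases, $p_c$ may vanish on any compact subinterval of $[0,\Ov{\vr})$ containing $0$. Thus the gas may be exactly ideal up to a density as large as we please.

\subsection{Weak solution}

We call $(\vU, \tvt) \in C^1(\Ov{\Omega}; \R^3 \times (0,\infty))$ an \emph{admissible pair} if
\[
\Div \vU = 0, \qquad (\vU, \tvt)|_{\partial \Omega} = (\vu_B, \vt_B), \qquad
(\vU, \tvt) = (\vu_\infty, \vt_\infty) \mbox{ outside a bounded set.}
\]

\begin{Definition}[{\bf Weak solution}] \label{Dws}
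A triple $(\vr, \vu, \vt)$ is a \emph{weak solution} of \eqref{i1}--\eqref{i6} if it has the following properties.
\begin{itemize}
\item {\bf Integrability, boundary and far field conditions.} We have $0 \leq \vr < \Ov{\vr}$ and $\vt > 0$ a.e.\ in $\Omega$,
\begin{gather*}
\vr - \vr_\infty, \quad \vu - \vu_\infty, \quad \log (\vt/\vt_\infty), \quad \vt^{\beta/2} - \vt_\infty^{\beta/2} \ \in L^6(\Omega), \\
\nabla \vu, \quad \nabla \log \vt, \quad \nabla \vt^{\beta/2} \ \in L^2(\Omega), \\
p - p_\infty \in L^{3/2}(\Omega) + L^6(\Omega), \qquad \bS : \nabla \vu, \ \sigma \in L^1(\Omega),
\end{gather*}
and \eqref{i1} holds in the sense of traces.

\item {\bf Equation of continuity.} For all $\varphi \in C^1_c(\Ov{\Omega})$,
\begin{equation} \label{w1}
\intO{ \vr \vu \cdot \nabla \varphi } = 0 .
\end{equation}

\item {\bf Momentum balance.} For all $\bfphi \in C^1_c(\Omega; \R^3)$,
\begin{equation} \label{w2}
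\intO{ \big[ \vr \vu \otimes \vu + p \mathbb{I} - \bS \big] : \nabla \bfphi } = 0 .
\end{equation}

\item {\bf Total energy balance.} For all $\varphi \in C^1_c(\Omega)$,
\begin{equation} \label{w3}
\intO{ \Big[ \Big( \frac12 \vr |\vu|^2 + \vr e + p \Big) \vu - \bS \vu + \vq \Big] \cdot \nabla \varphi } = 0 .
\end{equation}

\item {\bf Entropy inequality.} For all $\varphi \in C^1_c(\Omega)$, $\varphi \geq 0$,
\begin{equation} \label{w4}
\intO{ \varphi \sigma } \leq - \intO{ \Big( \vr s \vu + \frac{\vq}{\vt} \Big) \cdot \nabla \varphi } .
\end{equation}

\item {\bf Ballistic energy inequality.} For all admissible pairs $(\vU, \tvt)$,
\begin{equation} \label{w5}
\intO{ \tvt \sigma } \leq \intO{ \Big[ \bS : \nabla \vU - \vr (\vu \cdot \nabla) \vU \cdot (\vu - \vU)
- \Big( \vr s \vu + \frac{\vq}{\vt} \Big) \cdot \nabla \tvt \Big] } .
\end{equation}
\end{itemize}
\end{Definition}

If $\vr$ is extended by zero and $\vu$ is extended to a function in $W^{1,2}_{\rm loc}(\R^3)$, then \eqref{w1} says that $\Div(\vr \vu) = 0$ in $\R^3$. Since $\vr \in L^6_{\rm loc}$, the theory of DiPerna and Lions \cite{DL} shows that this equation can be renormalized. In particular,
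\begin{equation} \label{w6}
\intO{ \vr \log \vr \ \vu \cdot \nabla \varphi } = \intO{ \varphi \, \vr \Div \vu } \quad \mbox{for all } \varphi \in C^1_c(\Ov{\Omega}).
\end{equation}

\subsection{Main result}

\begin{Theorem}[{\bf Stationary flow past a body}] \label{MT}
Let $\Omega = \R^3 \setminus \mathcal{O}$ be as in Section \ref{i}. Assume \eqref{m1}--\eqref{m3} and either {\rm (H)} or {\rm (P)}. Let
\[
0 < \vr_\infty < \Ov{\vr}, \qquad \vu_\infty \in \R^3, \qquad \vt_\infty > 0,
\]
and let $\vu_B \in C^\infty(\partial\Omega; \R^3)$, $\vt_B \in C^\infty(\partial \Omega)$ satisfy $\vu_B \cdot \vc{n} = 0$, $\vt_B > 0$.

Then problem \eqref{i1}--\eqref{i6} has a weak solution in the sense of Definition \ref{Dws}.
\end{Theorem}

Sections \ref{A} and \ref{e} contain the proof.

\section{Approximate problem}
\label{A}

Let $B_r$ be the open ball of radius $r$ centered at the origin, $\Omega_r = \Omega \cap B_r$, and $d(x) = {\rm dist}[x, \partial\Omega]$. We place the origin inside the body and fix $0 < a < b$ with
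\[
B_a \subset \mathcal{O} \subset B_b .
\]
We extend $\vu_B$ and $\vt_B > 0$ smoothly to $\R^3$, so that $\vu_B = \vu_\infty$ and $\vt_B = \vt_\infty$ outside $B_b$.

As in the boundedness--by--entropy method (see J\"ungel \cite{Jue}), we use a chemical potential as the unknown instead of the density. Set
\begin{equation} \label{A1}
h(\vr) = \int_0^\vr \frac{p_c'(y)}{y} \D y = \frac{p_c(\vr)}{\vr} + \int_0^\vr \frac{p_c(y)}{y^2} \D y .
\end{equation}
In both cases (H) and (P), $h(\vr) \to \infty$ as $\vr \to \Ov{\vr}$. Therefore
\[
\vr \mapsto z = h(\vr) - h(\vr_\infty) + \vt_\infty \log (\vr/\vr_\infty)
\]
is an increasing $C^1$ diffeomorphism of $(0,\Ov{\vr})$ onto $\R$. Let $\hvr(z)$ be its inverse, and put
\[
P(z) = p(\hvr(z), \vt_\infty) - p_\infty, \qquad \lambda(z) = (h \circ \hvr)'(z) = \frac{p_c'(\hvr(z))}{p_c'(\hvr(z)) + \vt_\infty}.
\]
Then
\begin{equation} \label{A2}
\begin{gathered}
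P' = \hvr \geq 0, \qquad |P(z)| \leq C |z| \ \mbox{ for } |z| \leq 1, \qquad 0 \leq \lambda \leq 1, \\
\hvr \leq \Ov{\vr} \ \mbox{ in case (H)}, \qquad \hvr^\gamma \leq C (1 + |P|) \ \mbox{ in case (P)} .
\end{gathered}
\end{equation}

For small $\ep > 0$, we work in $\Omega_R$ with
\begin{equation} \label{A3}
R = \ep^{-2} .
\end{equation}
A temperature $\vt$ defined in $\Omega_R$ is always extended by $\vt_B$ to $\R^3$, and $[\vt]_\ep$ denotes its convolution with a non--negative mollifier supported in $B_\ep$. Given $(z, \vu, \vt)$, we write
\begin{equation} \label{A4}
\begin{gathered}
\vr = \hvr(z), \qquad \vm = \vr \vu - \ep \nabla z, \qquad \Pi = P(z) + \vr (\vt - \vt_\infty), \qquad \bS_\ep = \bS([\vt]_\ep, \nabla \vu), \\
\Phi = \bS_\ep : \nabla \vu + \ep \lambda(z) |\nabla z|^2, \qquad \Psi = \ep (1 - \lambda(z)) |\nabla z|^2, \qquad
\mathcal{K}(\vt) = \int_0^\vt \kappa(|y|) \D y .
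\end{gathered}
\end{equation}
Note that $\Pi = p(\vr,\vt) - p_\infty$ and $\Phi, \Psi \geq 0$. The approximate problem is
\begin{align}
\Div \vm &= 0, \label{A5} \\
(\vm \cdot \nabla) \vu + \nabla \Pi &= \Div \bS_\ep, \label{A6} \\
c_v \vm \cdot \nabla \vt - \Delta \mathcal{K}(\vt) &= \Phi - \vr \vt \Div \vu \label{A7}
\end{align}
in $\Omega_R$, with the boundary conditions
\begin{equation} \label{A8}
\vu = \vu_B, \ \vt = \vt_B \ \mbox{ on } \partial\Omega_R, \qquad
\nabla z \cdot \vc{n} = 0 \ \mbox{ on } \partial\Omega, \qquad z = 0 \ \mbox{ on } \partial B_R .
\end{equation}
In particular, $\vm \cdot \vc{n} = 0$ on $\partial\Omega$. A solution is called \emph{regular} if $z$, $\vu$, $\mathcal{K}(\vt)$ belong to $W^{2,4}(\Omega_R)$ and $\vt > 0$ in $\Ov{\Omega_R}$.

For $0 \leq \tau \leq 1$, \emph{problem $(\ep,\tau)$} is obtained from \eqref{A4}--\eqref{A8} on replacing $\hvr$, $P$, $\vu_B$, $\vu_\infty$ by $\tau \hvr$, $\tau P$, $\tau \vu_B$, $\tau \vu_\infty$. The function $\lambda$ is not changed. This replacement preserves \eqref{A2} with the same constant.

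\subsection{A priori bounds}
\label{AB}

For a regular solution, let
\begin{equation} \label{A9}
X = 1 + \int_{\Omega_R} \Big( \frac{\Phi}{\vt} + \kappa(\vt) |\nabla \log \vt|^2 + \Psi \Big) \dx, \qquad
J^2 = 1 + \int_{\Omega_R} \Phi \dx, \qquad Z = X + J^2 .
\end{equation}

\begin{Proposition}[{\bf A priori bounds}] \label{P1}
There are $Z_0$ and $\ep_0 > 0$, depending only on the data, such that every regular solution of problem $(\ep,\tau)$ with $\ep < \ep_0$, $0 \leq \tau \leq 1$ and $Z \leq \ep^{-1/2}$ satisfies $Z \leq Z_0$.
\end{Proposition}

The proof occupies the rest of Section \ref{AB}. It uses no property of $\hvr$, $P$, $\lambda$ other than \eqref{A2}, and only upper bounds for the norms of $\vu_B$. We therefore omit $\tau$ from the notation. Integrals and norms $\| \cdot \|_q$ are taken over $\Omega_R$ unless another set is indicated. We write $A \lesssim B$ if $A \leq CB$ with $C$ independent of $\ep$, $\tau$ and the solution.

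Let
\[
K = 1 + \| \vr \|_{L^6(\Omega_R) + L^\infty(\Omega_R)}, \qquad Y = L^{3/2}(\Omega_R) + L^6(\Omega_R).
\]
Recall that $L^q \subset L^{q_1} + L^{q_2}$ for $q_1 \leq q \leq q_2$, with a constant that does not depend on the domain.

\subsubsection{Preliminary estimates}

Since $\ep |\nabla z|^2 \leq \Phi + \Psi$, the assumption on $Z$ gives
\begin{equation} \label{A10}
\| \ep \nabla z \|_2 \leq \sqrt{\ep Z} \leq \ep^{1/4} .
\end{equation}
By \eqref{m3},
\begin{equation} \label{A11}
|\bD \vu|^2 \lesssim \Phi, \qquad |\bS_\ep|^2 \lesssim (1 + [\vt]_\ep) \Phi .
\end{equation}
We extend $\vu - \vu_B$ by zero outside $\Omega_R$. Integration by parts and Sobolev's inequality in $\R^3$ yield
\begin{equation} \label{A12}
\| \nabla \vu \|_2 + \| \vu - \vu_\infty \|_6 \lesssim J .
\end{equation}
The function $\vu - \vu_B$ vanishes in $B_a$. Hence the Korn--Poincar\'e inequality for $\bD$ in the ball $B_r$ (see the Appendix of \cite{FeNo17}) gives
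\begin{equation} \label{A13}
\| \vu \|_{W^{1,q}(\Omega_r)} \lesssim 1 + \| \bD \vu \|_{L^q(\Omega_r)}, \qquad q \in \{ 4/3, 2 \}, \quad a \leq r \leq 3b .
\end{equation}
Rescaling to the unit ball shows that the constant is independent of $r$.

Let $\vt^* = 2 \max_{\R^3} \vt_B$. By \eqref{m3} and Sobolev's inequality in $\R^3$,
\begin{equation} \label{A14}
\| \log (\vt/\vt_\infty) \|_6 + \| \vt^{\beta/2} - \vt_\infty^{\beta/2} \|_6 \lesssim X^{1/2} .
\end{equation}
Thus $\int_{\{ \vt > \vt^* \}} \vt^{3\beta} \dx \lesssim X^3$. As $\beta > 1$, we get
\begin{equation} \label{A15}
\| \vt \, 1_{\{ \vt > \vt^* \}} \|_3 \lesssim X, \qquad \| (\vt - \vt_\infty) 1_{\{ \vt \leq \vt^* \}} \|_6 \lesssim X^{1/2} .
\end{equation}

We shall use the heat equation in a renormalized form, cf.\ \cite{FeBook}. For a Lipschitz function $f$, set
\[
G_f(\vt) = \int_0^\vt f(y) \D y, \qquad H_f(\vt) = \int_0^\vt \kappa(y) f(y) \D y .
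\]
Suppose that $\psi \in W^{2,\infty}(\Omega_R)$ and that $\psi f(\vt)$, $\psi G_f(\vt)$ vanish on $\partial \Omega_R$. Multiplying \eqref{A7} by $\psi f(\vt)$ and using \eqref{A5}, we find
\begin{equation} \label{A16}
\begin{split}
\int \psi f(\vt) \Phi \dx &= \int \Big[ \psi \kappa(\vt) f'(\vt) |\nabla \vt|^2 + \nabla H_f(\vt) \cdot \nabla \psi \Big] \dx \\
&\quad + \int \Big[ \psi f(\vt) \vr \vt \Div \vu - c_v G_f(\vt) \, \vm \cdot \nabla \psi \Big] \dx .
\end{split}
\end{equation}
Our first choice of $f$ will be
\begin{equation} \label{A17}
g_\Theta(\vt) = \min \Big\{ \Big( \frac{\vt}{\Theta} - 1 \Big)^+, 1 \Big\}, \ \Theta \geq \vt^*,
\quad \mbox{for which} \quad 1 - g_\Theta \leq \frac{2\Theta}{\vt}, \quad 0 \leq g'_\Theta \leq \frac{4 \Theta}{\vt^2} .
\end{equation}

Take $\psi = 1$ and $f = g_\Theta$ with $\Theta = \vt^* X$. By \eqref{A15}, the set $\{ \vt > \Theta \}$ has measure $\lesssim 1$. H\"older's inequality then gives $\| \vr \vt \, 1_{\{ \vt > \Theta \}} \|_2 \lesssim K X$. Hence \eqref{A12}, \eqref{A16} and \eqref{A17} imply $J^2 \lesssim X^2 + K X J$, that is,
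\begin{equation} \label{A18}
J \lesssim K X .
\end{equation}

\subsubsection{Pressure estimates}

\begin{Lemma} \label{L1}
Let $R > 3b$, and let $\Pi, F_{ij} \in W^{1,4}(\Omega_R)$ satisfy $\partial_j \Pi = \sum_i \partial_i F_{ij}$. Then there is $c \in \R$ such that $\| \Pi - c \|_Y \leq C \| F \|_Y$, where $C$ does not depend on $R$.
\end{Lemma}

\begin{proof}
We use the Bogovskii operator $\mathcal{B}$ of a bounded Lipschitz domain. It is a right inverse of the divergence that maps $L^q$ functions with zero mean boundedly into $W^{1,q}_0$ for all $1 < q < \infty$, see \cite[Chapter III]{Gal}. In a ball, the constant in the estimate of $\nabla \mathcal{B}$ does not depend on the radius.

By duality in the fixed domain $\Omega_{2b}$, there is $c_1$ with $\| \Pi - c_1 \|_{L^{3/2}(\Omega_{2b})} \lesssim \| F \|_Y$. Let $\zeta$ be smooth, $\zeta = 0$ in $B_b$ and $\zeta = 1$ outside $B_{2b}$. The function $\hat\Pi = c_1 + \zeta (\Pi - c_1)$ is defined in all of $B_R$, and
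\[
\partial_j \hat\Pi = \sum_i \partial_i (\zeta F_{ij}) + f_j, \qquad
\| f \|_{L^{3/2}(B_R)} + \| \Pi - \hat\Pi \|_{3/2} \lesssim \| F \|_Y .
\]
Let $c$ be the mean of $\hat\Pi$ over $B_R$. Given $\xi \in L^3(B_R)$ with mean $\Ov{\xi}$, we test this equation by $\bfphi = \mathcal{B}[\xi - \Ov{\xi}]$, where $\mathcal{B}$ is the operator of $B_R$. In $B_R$ we have
$\| \bfphi \|_{L^3} \lesssim \| \nabla \bfphi \|_{L^{3/2}} \leq \| \nabla \bfphi \|_{L^{6/5}} + \| \nabla \bfphi \|_{L^3}$. Therefore
\[
\Big| \int_{B_R} (\hat\Pi - c) \xi \dx \Big| \lesssim \| F \|_Y \big( \| \xi \|_{L^3(B_R)} + \| \xi \|_{L^{6/5}(B_R)} \big).
\]
The claim follows because $L^{3/2} + L^6$ is the dual of $L^3 \cap L^{6/5}$.
\end{proof}

By \eqref{A5} and \eqref{A6}, the lemma applies with
\[
F = \bS_\ep - \big[ \vr \vu_\infty + \vr (\vu - \vu_\infty) - \ep \nabla z \big] \otimes (\vu - \vu_\infty).
\]
Estimates \eqref{A11} and \eqref{A15} give $\| \bS_\ep \|_{L^2 + L^{3/2}} \lesssim X^{1/2} J$. By \eqref{A10} and \eqref{A12}, the other three terms are bounded by $CKJ$ in $L^6 + L^3$, by $CKJ^2$ in $L^3 + L^2$, and by $CJ$ in $L^{3/2}$, respectively. Moreover, $\| \vr (\vt - \vt_\infty) \|_Y \lesssim KX$ by \eqref{A15}. In view of \eqref{A18}, there is a constant $c$ with
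\begin{equation} \label{A19}
\| \Pi - c \|_Y + \| P(z) - c \|_Y \lesssim K^3 X^2 .
\end{equation}

The choice \eqref{A3} determines the size of $c$. Indeed, for any $\xi \in Y$,
\[
\frac{1}{|\Omega_R|} \int |\xi| \dx \lesssim R^{-1/2} \| \xi \|_Y = \ep \| \xi \|_Y .
\]
Since $z = 0$ on $\partial B_R$, Sobolev's inequality in the exterior domain $\Omega$ and \eqref{A10} give $\ep \| z \|_6 \lesssim \ep^{1/4}$. By Chebyshev's inequality, there is a point of $\Omega_R$ at which both $|z| \lesssim \ep^{1/4}$ and $|P(z) - c| \lesssim \ep K^3 X^2$. For small $\ep$, \eqref{A2} now yields
\begin{equation} \label{A20}
|c| \lesssim \ep^{1/4} + \ep K^3 X^2 .
\end{equation}

In case (P), write $P(z) = c + f_1 + f_2$ with $\| f_1 \|_{3/2} + \| f_2 \|_6 \lesssim K^3 X^2$. By \eqref{A2},
\begin{equation} \label{A21}
\vr \lesssim 1 + |c|^{1/\gamma} + |f_1|^{1/\gamma} + |f_2|^{1/\gamma} .
\end{equation}
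As $3\gamma/2 \geq 6$, this implies $K^\gamma \lesssim K^3 X^2$. We have shown that
\begin{equation} \label{A22}
K \lesssim 1 \ \mbox{ in case (H)}, \qquad K \lesssim X^k, \quad k = \frac{2}{\gamma - 3} < \frac{\alpha}{4(\beta+1)} \leq \frac{1}{12}, \ \mbox{ in case (P)}.
\end{equation}

\subsubsection{Dissipation near the body}

Consider the weight
\[
\phi(x) = \bigg[ \Big( \frac{1}{|x|} - \frac{1}{3b} \Big)^+ \bigg]^2 .
\]
Its singularity lies inside the body. Thus $\phi \in W^{2,\infty}(\Omega)$, and in $\Omega$ we have
\begin{equation} \label{A23}
|\nabla \phi| \lesssim \sqrt{\phi}, \qquad \Delta \phi = 2 |x|^{-4} \, 1_{\{ |x| < 3b \}} .
\end{equation}
Let
\[
N = 1 + \int \phi \, \Phi \dx + \int_{\Omega_{3b}} \vt^{\beta + 1} \dx .
\]
We square \eqref{A13} with $q = 2$, multiply by the non--negative function $- \partial_r \phi$, and integrate over $a < r < 3b$. The result is
\begin{equation} \label{A24}
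\int \phi \big( |\vu|^2 + |\nabla \vu|^2 \big) \dx \lesssim N .
\end{equation}

Now take $\psi = \phi$ and $f = g_{\vt^*}$ in \eqref{A16}. The function $H_f(\vt)$ is non--negative and vanishes on $\partial \Omega_R$, and $\vt^{\beta + 1} \lesssim 1 + H_f(\vt)$. Hence the term
\[
\int \nabla H_f(\vt) \cdot \nabla \phi \dx = - \int H_f(\vt) \Delta \phi \dx ,
\]
moved to the left--hand side, controls the last integral in $N$. Using $G_f(\vt) \leq \vt$ together with \eqref{A10}, \eqref{A17}, \eqref{A23} and \eqref{A24}, we obtain
\[
N \lesssim X + \| \vr \vt \|_{L^2(\Omega_{3b})} N^{1/2} + \| \vt \|_{L^2(\Omega_{3b})} .
\]
We have $\| \vt \|_{L^2(\Omega_{3b})} \lesssim N^{1/(\beta+1)}$, where $1/(\beta + 1) < 1/2$. In case (H), the same bound holds for $\vr\vt$. In case (P), $\beta \geq 2$ and \eqref{A22} give
\[
\| \vr \vt \|_{L^2(\Omega_{3b})} \lesssim K \| \vt \|_{L^3(\Omega_{3b})} \lesssim X^{1/12} N^{1/3} .
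\]
In both cases, Young's inequality yields $N \lesssim X$. In particular,
\begin{equation} \label{A25}
\| \vu \|^2_{W^{1,2}(\Omega_{2b})} + \int_{\Omega_{2b}} \big( \Phi + \vt^{\beta + 1} \big) \dx \lesssim X .
\end{equation}
Unlike \eqref{A18}, this bound for the dissipation is linear in $X$.

\subsubsection{Ballistic energy balance}

Let $(\vU, \tvt)$ be an admissible pair that equals $(\vu_\infty, \vt_\infty)$ outside $B_R$. The functions
\[
\vv = \vu - \vU, \qquad w = \log (\vt / \tvt)
\]
vanish on $\partial \Omega_R$. Testing \eqref{A5} by $z$ gives
\[
\ep \int |\nabla z|^2 \dx = \int \vu \cdot \nabla P(z) \dx = - \int P(z) \Div \vu \dx ,
\]
because $\vu \cdot \vc{n} = 0$ on $\partial\Omega$ and $P(z) = 0$ on $\partial B_R$. Testing \eqref{A6} by $\vv$ therefore leads to
\[
\int (\Phi + \Psi) \dx = \int \Big[ \bS_\ep : \nabla \vU - (\vm \cdot \nabla) \vU \cdot \vv + \vr (\vt - \vt_\infty) \Div \vu \Big] \dx .
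\]
Next we test \eqref{A7} by $1 - \tvt/\vt$. In the convective term we use
\[
\big( 1 - \tvt/\vt \big) \nabla \vt = \nabla \big( \vt - \tvt - \tvt w \big) + w \nabla \tvt ,
\]
where the gradient contributes nothing by \eqref{A5}. The sum of the two identities is
\begin{equation} \label{A26}
\begin{split}
&\int \Big[ \tvt \Big( \frac{\Phi}{\vt} + \kappa(\vt) |\nabla \log \vt|^2 \Big) + \Psi \Big] \dx \\
&\quad = \int \Big[ \bS_\ep : \nabla \vU + \kappa(\vt) \nabla \log \vt \cdot \nabla \tvt + (\tvt - \vt_\infty) \vr \Div \vu \Big] \dx \\
&\qquad - \int \Big[ (\vm \cdot \nabla) \vU \cdot \vv + c_v w \, \vm \cdot \nabla \tvt \Big] \dx .
\end{split}
\end{equation}

We apply Hopf's logarithmic cut--off to both the velocity and the temperature. Fix $\chi_0 \in C^\infty(\R;[0,1])$ with $\chi_0 = 1$ in $(-\infty,-1]$ and $\chi_0 = 0$ in $[0,\infty)$. Let $0 < \omega < 1$ be so small that the layer $\{ x \in \Ov{\Omega} : d \leq \omega \}$ lies in $B_b$ and $d$ is smooth there. Set $\chi = \chi_0( \omega \log (d/\omega) )$ and
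\[
\vU = \vu_\infty + {\bf curl} \Big[ \chi \Big( \frac12 \, x \times \vu_\infty + d \, \vu_B \times \nabla d \Big) \Big], \qquad
\tvt = \vt_\infty + \chi (\vt_B - \vt_\infty).
\]
On $\partial\Omega$ we have $\vU = \nabla d \times (\vu_B \times \nabla d) = \vu_B$, so the pair is admissible. Moreover,
\begin{equation} \label{A27}
\tvt \geq \min_{\R^3} \vt_B, \qquad |\nabla \vU| + |\nabla \tvt| \leq C \frac{\omega}{d^2},
\end{equation}
with $C$ independent of $\omega$. Constants that may depend on $\omega$ are denoted by $C_\omega$. Hardy's and Sobolev's inequalities and \eqref{A25} give
\begin{equation} \label{A28}
\Big\| \frac{|\vv| + |w|}{d} \Big\|^2_{L^2(\Omega_b)} + \big\| |\vv| + |w| \big\|^2_{L^6(\Omega_b)} \leq C X + C_\omega .
\end{equation}

All integrands on the right--hand side of \eqref{A26} vanish outside $\Omega_b$. By \eqref{A11} and \eqref{A25},
\[
\int_{\Omega_b} \big( |\bS_\ep| + \kappa(\vt) |\nabla \log \vt| \big) \dx
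\lesssim X^{1/2} \Big( \int_{\Omega_{2b}} (1 + \vt^\beta) \dx \Big)^{1/2} \lesssim X^{1 - \frac{1}{2(\beta+1)}} .
\]
Write $\vm = \vr \vv + (\vr \vU - \ep \nabla z)$. The terms containing $\vr \vU - \ep \nabla z$ or $\vr \Div \vu$ are bounded by $C_\omega K X^{1/2} \leq C_\omega X^{7/12}$. We conclude that
\begin{equation} \label{A29}
X \leq C_\omega X^{1 - \frac{1}{2(\beta+1)}} + C Q, \qquad
Q = \int_{\Omega_b} \vr |\vv| \big( |\vv| + |w| \big) \big( |\nabla \vU| + |\nabla \tvt| \big) \dx .
\end{equation}

\subsubsection{Convective terms: hard--sphere pressure}

In case (H) we argue as in \cite{FeKw}. Since $\vr \leq \Ov{\vr}$, relations \eqref{A27} and \eqref{A28} give
\[
Q \leq C \omega X + C_\omega .
\]
For a sufficiently small $\omega$, inequality \eqref{A29} yields $X \lesssim 1$.

\subsubsection{Convective terms: power law pressure}

In case (P) we fix any $\omega$ as above. Since the condition on $\gamma$ in \eqref{m4} is strict, we may decrease $\alpha$ slightly and assume $\alpha < 1$. Put $\delta = \alpha/(\beta + 1)$, so that $k < \delta/4$ by \eqref{A22}.

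Choose $\psi \in C^2_c(\Ov{\Omega} \cap B_{2b})$ with $\psi \geq 0$, $\psi = 0$ on $\partial \Omega$, and $d \lesssim \psi$ in $\Omega_b$. We use \eqref{A16} with $f(\vt) = (1 + \vt)^{-\alpha}$. The term containing $f'$ is now non--positive. By \eqref{A25},
\[
\int \nabla H_f(\vt) \cdot \nabla \psi \dx
= \int_{\partial\Omega} H_f(\vt_B) \nabla \psi \cdot \vc{n} \D S - \int H_f(\vt) \Delta \psi \dx
\lesssim \int_{\Omega_{2b}} (1 + \vt)^{\beta + 1 - \alpha} \dx \lesssim X^{1 - \delta} .
\]
As $\vt f(\vt) + G_f(\vt) \lesssim (1 + \vt)^{1 - \alpha}$, the second line of \eqref{A16} is bounded by a multiple of
\[
\| (1 + \vt)^{1 - \alpha} \|_{L^3(\Omega_{2b})} \big( K \| \vu \|_{W^{1,2}(\Omega_{2b})} + \| \ep \nabla z \|_2 \big)
\lesssim X^{\frac{1}{\beta + 1} - \delta + k + \frac12} \leq X^{1 - \delta} .
\]
Outside the set $E = \{ \vt > 2 [\vt]_\ep \}$, the lower bound for $\mu$ in (P) gives $|\bD \vu|^2 \lesssim f(\vt) \Phi$. Thus
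\begin{equation} \label{A30}
\int_{\Omega_b \setminus E} d \, |\bD \vu|^2 \dx \lesssim X^{1 - \delta} .
\end{equation}
By Jensen's inequality, $\log \vt - [\log \vt]_\ep > \log 2$ in $E$. Since $X \leq \ep^{-1/2}$, it follows that
\[
|E| \lesssim \ep^2 \| \nabla \log \vt \|^2_{L^2(\R^3)} \lesssim \ep^2 X \leq X^{-\delta} .
\]
Hence the set $E' = \Omega_b \cap ( E \cup \{ d < X^{-\delta} \} )$ has measure $\lesssim X^{-\delta}$. We apply H\"older's inequality, using \eqref{A25} in $E'$ and \eqref{A30} in $\Omega_b \setminus E'$:
\[
\| \bD \vu \|_{L^{4/3}(\Omega_b)} \lesssim |E'|^{1/4} X^{1/2} + \| d^{-1/2} \|_{L^4(\Omega_b \setminus E')} X^{\frac{1 - \delta}{2}}
\lesssim X^{\frac12 - \frac{\delta}{4}} .
\]
By \eqref{A13} and the embedding $W^{1,4/3} \subset L^{12/5}$, the same bound holds for $\| \vv \|_{L^{12/5}(\Omega_b)}$. Together with \eqref{A22} and \eqref{A28}, this gives
\[
Q \lesssim \| \vr \|_{L^6(\Omega_b)} \| \vv \|_{L^{12/5}(\Omega_b)} \big\| |\vv| + |w| \big\|_{L^{12/5}(\Omega_b)} \lesssim X^{1 + k - \frac{\delta}{4}} .
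\]
The exponent is less than one, so \eqref{A29} yields $X \lesssim 1$ again.

In both cases, \eqref{A22} and \eqref{A18} now give $K \lesssim 1$ and $J \lesssim 1$. This proves Proposition \ref{P1}.

\subsection{Existence of approximate solutions}

\begin{Proposition}[{\bf Approximate solutions}] \label{P2}
For all sufficiently small $\ep > 0$, problem \eqref{A4}--\eqref{A8} has a regular solution with $Z \leq Z_0$.
\end{Proposition}

\begin{proof}
We use the Leray--Schauder principle in the following form, see \cite{Rab}. Let $\mathcal{X}$ be a Banach space, let $\mathcal{T} : [0,1] \times \mathcal{X} \to \mathcal{X}$ be continuous and compact on bounded sets, and suppose that $\mathcal{T}(0, \cdot) \equiv y_0$. Then the connected component $\mathcal{C}$ of the set $\{ (\tau, y) : \mathcal{T}(\tau,y) = y \}$ that contains $(0,y_0)$ is unbounded or meets $\{ 1 \} \times \mathcal{X}$.

\medskip
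\noindent {\bf Step 1: The map.}
Let $\mathcal{X} = C^1(\Ov{\Omega_R}; \R^5)$. Given $\tau$ and $(z', \vu', \vt') \in \mathcal{X}$, put $\vr' = \tau \hvr(z')$ and $\bS' = \bS([\,|\vt'|\,]_\ep, \nabla \vu)$. We solve in succession the linear problems
\begin{align*}
\ep \Delta z &= \Div (\vr' \vu'), \\
\Div \bS' &= (\vm' \cdot \nabla) \vu' + \nabla \big( \tau P(z') + \vr' (\vt' - \vt_\infty) \big), \qquad \vm' = \vr' \vu' - \ep \nabla z, \\
- \Delta \mathcal{K}(\vt) &= \bS' : \nabla \vu + \ep \lambda(z) |\nabla z|^2 - \vr' (\vt')^+ \Div \vu' - c_v \vm' \cdot \nabla \vt'
\end{align*}
for $z$, $\vu$ and $\mathcal{K}(\vt)$, with the boundary conditions of problem $(\ep,\tau)$. The two conditions for $z$ are posed on different components of the boundary, and the second problem is a coercive Lam\'e system with $C^1$ coefficients. By the $L^q$ theory of elliptic equations, the solutions are unique and depend on $(\tau, z', \vu', \vt')$ continuously in $W^{2,4}$, and boundedly on bounded sets. As $W^{2,4}$ is compactly embedded in $C^1$ and $\mathcal{K}^{-1} \in C^1(\R)$, the map $\mathcal{T}(\tau, z', \vu', \vt') = (z, \vu, \vt)$ is continuous and compact on bounded sets. For $\tau = 0$ it has the constant value $y_0 = (0, 0, \vt_0)$, where $\mathcal{K}(\vt_0)$ is harmonic.

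\medskip
\noindent {\bf Step 2: Positivity of the temperature.}
At a fixed point we have $\Div \vm = 0$. Testing the third equation by $\min \{ \vt, 0 \}$ shows that $\vt \geq 0$. Hence $\mathcal{K} = \mathcal{K}(\vt) \geq 0$ satisfies
\[
- \Delta \mathcal{K} + \frac{c_v}{\kappa(\vt)} \vm \cdot \nabla \mathcal{K} + \frac{\| \vr \Div \vu \|_\infty}{\underline{\kappa}} \, \mathcal{K} \geq 0
\]
and is positive on the boundary. The strong maximum principle \cite[Theorem 9.6]{GT} gives $\vt > 0$ in $\Ov{\Omega_R}$. Every fixed point is therefore a regular solution of problem $(\ep,\tau)$, and $Z$ is continuous on $\mathcal{C}$.

By the maximum principle and Dirichlet's principle, the value of $Z$ at $(0,y_0)$ is bounded independently of $\ep$. Take $\ep < \ep_0$ so small that $\ep^{-1/2}$ exceeds both this bound and $Z_0$. Proposition \ref{P1} shows that $Z$ takes no value in $(Z_0, \ep^{-1/2}]$ on $\mathcal{C}$. As $\mathcal{C}$ is connected, $Z \leq Z_0$ on $\mathcal{C}$.

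\medskip
\noindent {\bf Step 3: Boundedness of $\mathcal{C}$.}
The bounds in this step are uniform on $\mathcal{C}$ but depend on $\ep$. By Section \ref{AB}, $\vu$ is bounded in $W^{1,2}$, $\vt$ in $L^{3\beta}$, and $\vr$ in $L^{12}$; in case (P) we use \eqref{A21}. In particular, the coefficients of the Lam\'e system are bounded in $C^1$.

As $\vr \vu$ is bounded in $L^4$, equation \eqref{A5} bounds $z$ in $W^{1,4}$. Hence $z$, $\vr$ and $P(z)$ are bounded in $L^\infty$, and then $\nabla z$ and $\vm$ are bounded in $L^6$. The equation $\Div \bS_\ep = \Div (\vm \otimes \vu + \Pi \, \mathbb{I})$ bounds $\vu$ in $W^{1,3}$. Consequently $\vu$, $\nabla z$ and $\vm$ are bounded in every $L^q$, $q < \infty$, and the same equation bounds $\vu$ in $W^{1,3\beta}$.

The right--hand side of \eqref{A7} is now bounded in $L^{3\beta/2}$, and $\vm \cdot \nabla \vt = \Div (\vt \vm)$ with $\vt \vm$ bounded in $L^q$ for $q < 3\beta$. Since $\beta > 1$, the function $\mathcal{K}(\vt)$ is bounded in $W^{1,q}$ for some $q > 3$, and so $\vt$ is bounded in $L^\infty$. Repeating the last two arguments, we bound $\vu$ and $\mathcal{K}(\vt)$ in every $W^{1,q}$, $q < \infty$. All right--hand sides in Step 1 are then bounded in $L^4$.

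Thus $\mathcal{C}$ is bounded, and it must contain a point with $\tau = 1$.
\end{proof}

\section{Limit $\ep \to 0$}
\label{e}

Let $(z_\ep, \vue, \vte)$ be the solutions from Proposition \ref{P2}. We write $\vre$, $\vm_\ep$, $\bS_\ep$ for the quantities in \eqref{A4}, and $p_\ep = p(\vre,\vte)$, $\vq_\ep = - \kappa(\vte) \nabla \vte$, $\mu_\ep = \mu([\vte]_\ep)$, $\eta_\ep = \eta([\vte]_\ep)$.

\subsection{Uniform bounds and weak limits}

All estimates of Section \ref{AB} hold with $X, J, K \lesssim 1$. By \eqref{A19} and \eqref{A20}, there are constants $c_\ep$ such that
\begin{equation} \label{e1}
\| p_\ep - p_\infty - c_\ep \|_Y + \| P(z_\ep) - c_\ep \|_Y \lesssim 1, \qquad c_\ep \to 0 .
\end{equation}
Monotonicity of $p_c$ gives $\vt_\infty |\hvr - \vr_\infty| \leq |P|$. Together with \eqref{A2}, this implies $|\hvr - \vr_\infty| \lesssim \min \{ |P|, |P|^{1/4} \}$. Writing $P(z_\ep) = c_\ep + f_1 + f_2$ with $\| f_1 \|_{3/2} + \| f_2 \|_6 \lesssim 1$, we get $|\vre - \vr_\infty| \lesssim |c_\ep| + |f_1|^{1/4} + |f_2|$. Hence
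\begin{equation} \label{e2}
\limsup_{\ep \to 0} \| \vre - \vr_\infty \|_{L^6(\Omega_r)} \leq C, \quad \mbox{with $C$ independent of $r$.}
\end{equation}

A diagonal argument provides a sequence $\ep \to 0$ such that, for every $r \geq b$,
\begin{equation} \label{e3}
\begin{aligned}
\vre &\to \vr && \mbox{weakly in } L^{12}(\Omega_r), \\
\big( \vue, \log \vte, \vte^{\beta/2} \big) &\to \big( \vu, \log \vt, \vt^{\beta/2} \big) && \mbox{weakly in } W^{1,2}(\Omega_r) \mbox{ and a.e.}, \\
p_\ep &\to \Ov{p} && \mbox{weakly in } L^{3/2}(\Omega_r), \\
(\vte, \mu_\ep, \eta_\ep) &\to (\vt, \mu(\vt), \eta(\vt)) && \mbox{in } L^3(\Omega_r) \mbox{ and a.e.}
\end{aligned}
\end{equation}
The last line uses the bound for $\vte$ in $L^{3\beta}(\Omega_r)$. In what follows, a bar denotes a weak limit in $L^1(\Omega_r)$ for all $r$.

By weak lower semicontinuity, $\vr$, $\vu$, $\vt$ have the $L^6$ and $L^2$ properties listed in Definition \ref{Dws}, and $\Ov{p} - p_\infty \in L^{3/2}(\Omega) + L^6(\Omega)$. The boundary conditions \eqref{i1} are preserved. By \eqref{A10}, $\vm_\ep \to \vr \vu$ weakly in $L^2(\Omega_r)$. This proves \eqref{w1}, and therefore \eqref{w6}.

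\subsection{Effective viscous flux}

We follow the method of Lions \cite{Lio}, with the commutator argument of Feireisl \cite{Fe04} for variable viscosities. Set $\nu = \frac43 \mu + \eta$ and $\nu_\ep = \frac43 \mu_\ep + \eta_\ep$.

\begin{Lemma} \label{L2}
The sequence $p_\ep - \nu_\ep \Div \vue$ converges to $\Ov{p} - \nu(\vt) \Div \vu$ strongly in $L^q_{\rm loc}(\Omega)$ for $1 \leq q < 6/5$.
\end{Lemma}

\begin{proof}
Let $\mathcal{R}_{ij} = \partial_i \partial_j \Delta^{-1}$ in $\R^3$, and $[\mathcal{R}_{ij}, g] f = \mathcal{R}_{ij}(gf) - g \mathcal{R}_{ij} f$. Suppose that $g_\ep \to g$ in $L^3$, that $f_\ep$ is bounded in $L^2$, and that all these functions are supported in a fixed ball. Then $[\mathcal{R}_{ij}, g_\ep] f_\ep$ is precompact in $L^1_{\rm loc}$. Indeed, the estimate $\| [\mathcal{R}_{ij}, g] f \|_{L^{6/5}} \lesssim \| g \|_{L^3} \| f \|_{L^2}$ reduces the claim to a fixed $g \in C^\infty_c$. For such $g$, the commutator has a kernel bounded by $C |x - y|^{-2}$, so it is compact in $L^2$ of any ball.

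Let $\zeta \in C_c^\infty(\Omega)$. We sum over repeated indices and write $\simeq$ for equality up to a sequence that is precompact in $L^1_{\rm loc}(\R^3)$. The tensor $T_{ij} = m_{\ep,i} u_{\ep,j} + p_\ep \delta_{ij} - \bS_{\ep,ij}$ is locally bounded in $L^{3/2}$ and satisfies $\partial_i T_{ij} = 0$. Therefore
\[
\mathcal{R}_{ij} (\zeta^2 T_{ij}) = \partial_j \Delta^{-1} (T_{ij} \partial_i \zeta^2) \simeq 0 .
\]
The commutator property and \eqref{A5} give
\[
\mathcal{R}_{ij} (\zeta^2 m_{\ep,i} u_{\ep,j}) \simeq \zeta u_{\ep,j} \, \partial_j \Delta^{-1} (\vm_\ep \cdot \nabla \zeta) \simeq 0 .
\]
In the same way,
\[
\mathcal{R}_{ij} (\zeta^2 \mu_\ep \partial_i u_{\ep,j}) \simeq
\zeta \mu_\ep \big[ \Div (\zeta \vue) - \mathcal{R}_{ij} (u_{\ep,j} \partial_i \zeta) \big] \simeq \zeta^2 \mu_\ep \Div \vue .
\]
Combining these relations, we find $\zeta^2 (p_\ep - \nu_\ep \Div \vue) \simeq 0$. This sequence is bounded in $L^{6/5}$, and its limit is identified by \eqref{e3}.
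\end{proof}

We multiply the flux by $\vre$, which converges weakly in $L^{12}$, and obtain
\[
\nu(\vt) \big( \Ov{\vr \Div \vu} - \vr \Div \vu \big) = \vt \big( \Ov{\vr^2} - \vr^2 \big) + \big( \Ov{p_c(\vr) \vr} - \Ov{p_c(\vr)} \, \vr \big).
\]
The last bracket is non--negative. For the bounded non--decreasing function $\min \{ p_c, n \}$ in place of $p_c$, this is a standard property of weak limits, see the Appendix of \cite{FeNo17}. We may let $n \to \infty$ because $p_c(\vre)$ is bounded in $L^{3/2}(\Omega_r)$. Thus
\begin{equation} \label{e4}
\Ov{\vr \Div \vu} - \vr \Div \vu \geq \frac{\vt}{\nu(\vt)} V, \qquad V = \Ov{\vr^2} - \vr^2 \geq 0 .
\end{equation}

\subsection{Strong convergence of the density}

Let $L_\ep(y) = (y + \ep) \log (y + \ep)$ and $\varphi \in C^1_c(\Ov{\Omega})$, $\varphi \geq 0$. We multiply the equation $\Div(\vre \vue) = \ep \Delta z_\ep$ by $L_\ep'(\vre) \varphi$. Since $L_\ep$ is convex and $\hvr$ is increasing,
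\[
\intO{ \Big[ \big( \vre - \ep \log (\vre + \ep) \big) \varphi \Div \vue - L_\ep(\vre) \vue \cdot \nabla \varphi \Big] }
\leq - \intO{ L'_\ep(\vre) \, \ep \nabla z_\ep \cdot \nabla \varphi } .
\]
As $|L'_\ep(\vre)| \lesssim |\log \ep| + \vre$, the right--hand side tends to zero by \eqref{A10}. We pass to the limit, subtract \eqref{w6}, and use \eqref{e4}:
\begin{equation} \label{e5}
\intO{ \varphi \frac{\vt}{\nu(\vt)} V } \leq \intO{ D \, \vu \cdot \nabla \varphi }, \qquad D = \Ov{\vr \log \vr} - \vr \log \vr \geq 0 .
\end{equation}
In a bounded domain one would now take $\varphi = 1$. Here we have to deal with the flux of $D$ at infinity.

For $y > 0$, we have $\vre \log (\vre / y) - \vre + y \leq (\vre - y)^2 / y$. Passing to the limit for rational $y$ and using continuity in $y$, we find that a.e.\ in $\Omega$
\[
D + \Big( \vr \log \frac{\vr}{y} - \vr + y \Big) \leq \frac{V + (\vr - y)^2}{y} \quad \mbox{for all } y > 0 .
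\]
The expression in parentheses is non--negative. Moreover, the weak limit of $(\vre - \vr_\infty)^2$ is $V + (\vr - \vr_\infty)^2$, and it belongs to $L^3(\Omega)$ by \eqref{e2}. The choices $y = \vr_\infty$ and $y = \vr(x)$ show that
\begin{equation} \label{e6}
V, \, D \in L^3(\Omega), \qquad \vr D \leq V .
\end{equation}

By the $L^6$ bounds, the set
\[
\mathcal{E} = \{ \vr < \vr_\infty / 2 \} \cup \{ |\vu - \vu_\infty| > 1 \} \cup \{ \vt < \vt_\infty / 2 \}
\]
has finite measure. Hence $D |\vu|$ is integrable over $\mathcal{E}$. Put
\[
W = V \min \Big\{ 1, \frac{\vt}{\nu(\vt)} \Big\}, \qquad I(r) = \int_{\Omega_r} W \dx .
\]
Outside $\mathcal{E}$ we have $D |\vu| \lesssim W$, by \eqref{e6} and \eqref{m3}. In \eqref{e5} we choose $\varphi = 1$ in $B_r$ and $\varphi = 0$ outside $B_{2r}$, with $|\nabla \varphi| \leq 2/r$. This gives
\begin{equation} \label{e7}
I(r) \leq \frac{C}{r} \big( 1 + I(2r) \big) \quad \mbox{for all } r \geq b .
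\end{equation}
By \eqref{e6} and H\"older's inequality, $I(r) \lesssim r^2$. Three applications of \eqref{e7} improve this successively to $I(r) \lesssim r$, $I(r) \lesssim 1$, and $I(r) \lesssim 1/r$. Since $I$ is non--negative and non--decreasing, it vanishes identically. As $\vt > 0$ a.e., we get $V = 0$. Passing to a subsequence,
\begin{equation} \label{e8}
\vre \to \vr \quad \mbox{a.e.\ in } \Omega \mbox{ and in } L^q(\Omega_r) \mbox{ for } q < 12 .
\end{equation}

\subsection{Conclusion}

The functions $p_c(\vre)$ are bounded in $L^{3/2}(\Omega_r)$. By \eqref{m2}, \eqref{e8} and Fatou's lemma, $\vr < \Ov{\vr}$ a.e. It follows that $\Ov{p} = p(\vr,\vt)$. Moreover, $\vm_\ep \to \vr \vu$ strongly in $L^2(\Omega_r)$.

We use the following consequence of Egorov's theorem in $\Omega_r$. If $g_\ep \to g$ a.e., $f_\ep \to f$ weakly in $L^2$, and $g_\ep f_\ep$ is bounded in some $L^q$ with $q > 1$, then $g_\ep f_\ep \to g f$ weakly in $L^q$. It shows that $\bS_\ep \to \bS(\vt, \nabla \vu)$ weakly in $L^{3/2}(\Omega_r)$, and \eqref{w2} follows. It also identifies the weak $L^2$ limits of
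\[
\sqrt{\mu_\ep} \, \bD \vue, \quad \sqrt{\eta_\ep} \Div \vue, \quad
\sqrt{\mu_\ep/\vte} \, \bD \vue, \quad \sqrt{\eta_\ep/\vte} \Div \vue, \quad \sqrt{\kappa(\vte)} \, \nabla \log \vte .
\]
Hence the viscous dissipation and the entropy production are lower semicontinuous along our sequence. In particular, $\bS : \nabla \vu$ and $\sigma$ belong to $L^1(\Omega)$. Since $\beta + 2 < 3 \beta$, both $\sqrt{\kappa(\vte)}$ and $\vte \sqrt{\kappa(\vte)}$ converge strongly in $L^2(\Omega_r)$. Therefore $\vq_\ep \to \vq$ and $\vq_\ep/\vte \to \vq/\vt$ weakly in $L^1(\Omega_r)$.

\subsubsection{Total energy balance}

Let $h_\ep = h(\vre)$, so that $\nabla h_\ep = \lambda(z_\ep) \nabla z_\ep$. By \eqref{A5},
\[
\vue \cdot \nabla p_c(\vre) = \vre \vue \cdot \nabla h_\ep = \Div (h_\ep \vm_\ep) + \ep \lambda(z_\ep) |\nabla z_\ep|^2 .
\]
Multiplying \eqref{A6} by $\vue$ and adding \eqref{A7}, we thus obtain
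\begin{equation} \label{e9}
\Div \Big[ \Big( \frac12 |\vue|^2 + c_v \vte + h_\ep \Big) \vm_\ep + \vre \vte \vue - \bS_\ep \vue + \vq_\ep \Big] = 0 .
\end{equation}
The convergence established so far is sufficient for all terms except $h_\ep \vm_\ep$.

Since $0 \leq h \leq h(\vr_\infty) + p_c / \vr_\infty$, the sequence $h_\ep$ is bounded in $L^{3/2}(\Omega_r)$. Hence $\vre h_\ep \vue$ is bounded in $L^{12/11}(\Omega_r)$. It converges a.e., and so in $L^1(\Omega_r)$, to $\vr h(\vr) \vu$. Next, $\sqrt{\ep} \, h_\ep \to 0$ in $L^{3/2}(\Omega_r)$, while $|\nabla (\sqrt{\ep} \, h_\ep)| \leq \sqrt{\ep} \, |\nabla z_\ep|$ is bounded in $L^2$. By Rellich's theorem, $\sqrt{\ep} \, h_\ep \to 0$ in $L^2(\Omega_r)$. Consequently $\ep h_\ep \nabla z_\ep \to 0$ in $L^1(\Omega_r)$.

Finally, \eqref{m1} and \eqref{A1} give $\vr (c_v \vt + h(\vr)) + \vr \vt = \vr e + p$. The limit of \eqref{e9} is therefore \eqref{w3}.

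\subsubsection{Entropy and ballistic energy}

Let $\varphi \in C^1_c(\Omega)$, $\varphi \geq 0$. Testing \eqref{A7} by $\varphi / \vte$, we get
\[
\begin{split}
&\intO{ \varphi \Big( \frac{\bS_\ep : \nabla \vue}{\vte} + \kappa(\vte) |\nabla \log \vte|^2 \Big) } \\
&\qquad \leq \intO{ \Big[ \varphi \, \vre \Div \vue - \Big( c_v \log \vte \, \vm_\ep + \frac{\vq_\ep}{\vte} \Big) \cdot \nabla \varphi \Big] } .
\end{split}
\]
The left--hand side is lower semicontinuous and the right--hand side converges. With \eqref{w6}, the limit is \eqref{w4}.

Let $(\vU, \tvt)$ be any admissible pair. Identity \eqref{A26} holds for small $\ep$, and its right--hand side is an integral over a fixed bounded set. We drop the non--negative terms containing $\nabla z_\ep$ on the left and pass to the limit in the same way. By \eqref{w6} and \eqref{w1},
\[
\intO{ (\tvt - \vt_\infty) \vr \Div \vu } = \intO{ \vr \log \vr \ \vu \cdot \nabla \tvt }, \qquad
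\intO{ \log \tvt \ \vr \vu \cdot \nabla \tvt } = 0 .
\]
These identities turn the limit inequality into \eqref{w5}. The proof of Theorem \ref{MT} is complete.

\section{Concluding remarks}
\label{CR}

Inequality \eqref{w5} contains information about the drag. The force exerted by the gas on the body is
\[
\vc{F} = \intO{ \big( \bS - p \mathbb{I} - \vr \vu \otimes \vu \big) \nabla \zeta },
\]
where $\zeta$ is smooth, vanishes near $\partial\Omega$, and equals one near infinity. By \eqref{w2}, it does not depend on $\zeta$. If $\vu_B = 0$ and $\vt_B = \vt_\infty$ on $\partial\Omega$, we may take $\tvt = \vt_\infty$ in \eqref{w5}. Using \eqref{w1} and \eqref{w2}, we obtain
\[
\vc{F} \cdot \vu_\infty \geq \vt_\infty \intO{ \sigma } .
\]
By Korn's inequality, $\sigma \equiv 0$ would force $\vu \equiv 0$. The drag is therefore strictly positive whenever $\vu_\infty \neq 0$.

We have not tried to optimize the lower bound for $\gamma$ in \eqref{m4}, and the proof does not reach the physical values of $\gamma$ or the uncorrected law $p = \vr\vt$. It also says nothing about a power law pressure combined with constant viscosities. In that case the Hopf cut--off gains only a logarithm, which does not compensate for the growth of the density.

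Finally, the far field conditions are attained in the sense of $L^6$, as for Leray's solutions. Pointwise decay and the structure of the wake are not addressed here.

\end{document}
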